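\documentclass[a4paper]{article}

\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mag}{\mathrm{Mag}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Met}{\mathbf{Met}}
\newcommand{\QMet}{\mathbf{QMet}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\uu}{\mathbf{u}}

\title{Axioms for magnitude and magnitude homology}
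\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Magnitude plays the part of an Euler characteristic for metric spaces and graphs, and magnitude homology is its categorification. We characterize both by axioms. The new ingredient is descent along submetries, a property for which no excision theorem for subspaces can substitute. On finite quasimetric spaces, magnitude homology is determined by descent, an elementary form of excision and a dimension axiom; if the dimension axiom is dropped, every theory is magnitude homology with coefficients. On finite metric spaces, descent and excision determine magnitude homology from its restriction to subsets of the real line. The numerical counterpart is an analogue of Hadwiger's theorem: every valuation on finite metric spaces is a linear function of magnitude. These results solve the axiomatization problem raised by Roff.
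\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{magnitude} of a finite metric space $X$, introduced by Leinster \cite{L13}, is the sum of the entries of the inverse of the matrix $(q^{d(x,y)})_{x,y\in X}$. It expands as a series
\[\Mag(X)=\sum_\ell c_\ell(X)\,q^\ell\]
with integer coefficients. Like Euler characteristic, it is multiplicative and obeys inclusion-exclusion for suitable unions \cite{L13,L19}. \emph{Magnitude homology} exhibits each coefficient $c_\ell(X)$ as the Euler characteristic of a chain complex $MC^\ell(X)$. It was defined for graphs by Hepworth and Willerton \cite{HW}, and for metric and quasimetric spaces by Leinster and Shulman \cite{LS}.

The classical invariants with which these are usually compared come with uniqueness theorems. Singular homology of finite complexes is determined by the axioms of Eilenberg and Steenrod \cite{ES}, and the intrinsic volumes span the continuous invariant valuations on convex bodies, by Hadwiger's theorem \cite{Had}. In this paper we prove a theorem of the first kind for magnitude homology, and one of the second kind for magnitude.

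\paragraph{Magnitude and excision}

Hepworth and Willerton proved excision and Mayer--Vietoris theorems for decompositions of a graph in which one part projects onto the intersection. Versions for metric spaces are due to Bottinelli and Kaiser \cite{BK} and to Tajima and Yoshinaga \cite{TY}. Hepworth and Roff \cite{HR}, Livernet, Roff and Whitehouse \cite{LRW} and Asao \cite{A26} have results of this type for the magnitude-path spectral sequence. In another direction, Asao and Ivanov \cite{AI} describe the magnitude homology of a fixed space as a derived functor on modules over that space. To our knowledge, however, there has been no axiomatic characterization of magnitude homology as a functor of the space.

The problem was raised by Roff in her work on Whitney twists \cite[Section 1]{Roff}. She observed that the known excision theorem is too weak to axiomatize magnitude homology on any substantial class of spaces, and suggested that a strengthening might lead to axioms for the magnitude homology, and hence the magnitude, of finite spaces.

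We determine exactly when excision holds (Theorem \ref{thm:excision}), and find that even this is not enough (Proposition \ref{prop:nogo}). The strengthening that works allows $X$ to be covered by a space mapping onto it. A map $U\to X$ is a \emph{submetry} if it carries each closed ball onto the closed ball of the same radius about the image of its centre \cite{BG}. Its fibre powers $U^{[n]}=U\times_X\cdots\times_XU$ take the place of the intersections in a cover. We call a functor $E$ from finite spaces to chain complexes a \emph{homology theory} if $E(\emptyset)$ is acyclic and the following hold for some $R<\infty$.
\begin{description}
\item[Excision.] The Mayer--Vietoris property holds for $X=A\cup B$ if $X$ is the one-point union of $A$ and $B$, or if $X\setminus A$ and $X\setminus B$ are more than $R$ apart.
\item[Descent.] If a surjection $U\to X$ is a submetry for radii up to $R$, then the \v{C}ech complex of the $E(U^{[n]})$ computes $E(X)$.
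\end{description}
Neither axiom mentions paths, their lengths, or a boundary formula. All of these can nevertheless be recovered.

\begin{thmA}
Each $MC^\ell$ is a homology theory, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\ell>0$, and let $E$ be a homology theory on finite quasimetric spaces. Suppose that the only homology of $E$ on the point and the directed edges is a copy of $\Z$, in degree $1$, on the edge of length $\ell$. Then $E$ is naturally quasi-isomorphic to $MC^\ell$.
\item Every homology theory on finite quasimetric spaces is magnitude homology with coefficients in an essentially unique persistence complex.
\item A homology theory on finite metric spaces is determined by its restriction to subsets of $\R$. A map of theories is a quasi-isomorphism as soon as it is one on spaces with at most two points.
\end{enumerate}
\end{thmA}

Descent has a numerical form, which is a new inclusion-exclusion principle for magnitude (Theorem \ref{thm:incl}). We call an invariant a \emph{valuation} if it satisfies the numerical forms of the axioms.

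\begin{thmB}
The real-valued valuations on finite metric spaces are exactly the invariants
\[X\longmapsto\sum_\ell a(\ell)\,c_\ell(X),\]
where $a$ is a function of bounded support, and the valuation determines $a$. A non-zero valuation is multiplicative on $\ell_1$-products if and only if $a(r+s)=a(r)a(s)$ for all $r$ and $s$.
\end{thmB}

For spaces with integer distances, this says that $c_0,c_1,c_2,\dots$ form a basis of the valuations. It also implies that magnitude is, up to a substitution for $q$, the only non-zero multiplicative power series invariant whose coefficients are valuations (Corollary \ref{cor:mult}). Both theorems determine the invariants of every finite graph, but the auxiliary spaces in the proofs are not graphs. Remark \ref{rmk:graphs} explains why one has to leave the category of graphs.

The geometric fact behind both theorems concerns girth. Excision alone handles spaces whose girth is large compared with $R$. A covering of a weighted graph unwraps its short cycles, but the fibre powers of the covering acquire new edges and new cycles. We show that, for a suitable covering, all of these cycles are strictly longer than the girth of the base. Descent then permits an induction.

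\paragraph{The structure of this paper}

Section \ref{sec:mag} fixes definitions and Section \ref{sec:axioms} states the axioms, which are verified in Section \ref{sec:existence}. Theorem B is proved in Section \ref{sec:numerical} and Theorem A in Section \ref{sec:homological}. Both depend on Proposition \ref{prop:vanish}, whose proof occupies Section \ref{sec:girth}.

\section{Magnitude and magnitude homology}\label{sec:mag}

Fix an additive submonoid $\Lambda$ of $[0,\infty)$. The main cases are $\Lambda=\N$ and $\Lambda=[0,\infty)$.

\begin{defn}
A \textbf{space} is a set $X$ with a function $d\colon X\times X\to\Lambda\cup\{\infty\}$ which satisfies the triangle inequality and vanishes exactly on the diagonal. Spaces are finite unless we say otherwise. A \textbf{map} is a function which does not increase distances. We write $\QMet$ for the category of spaces, and $\Met$ for the full subcategory of those with symmetric $d$.
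\end{defn}

We work in either category, denoted by $\M$, and speak of the \textbf{directed case} and the \textbf{symmetric case}. The finite distances in $X$ generate a submonoid $\Lambda_X\subseteq\Lambda$, which has only finitely many elements below any given bound. We write $X\,\square\,Y$ for the product set with the sum of the two distances. In a disjoint union, the summands are infinitely far apart.

A \textbf{network} $\Gamma$ is a multigraph without loops in which each edge has a length in $\Lambda\setminus\{0\}$ and, in the directed case, an orientation. A walk may traverse edges in either direction. It is \textbf{admissible} if it follows the orientations; in the symmetric case all walks are admissible. The vertices of $\Gamma$ form a space $|\Gamma|$, in which $d(x,y)$ is the least length of an admissible walk from $x$ to $y$. Graphs and directed graphs become spaces on giving each edge length $1$.

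For $\m=(m_1,\dots,m_k)\in\Lambda^k$, the \textbf{line} $P_\m$ is the space of a chain of edges whose lengths are the non-zero entries of $\m$, all oriented forwards in the directed case. Symmetric lines are finite subsets of $\R$. The \textbf{intervals} are the lines $I_r=P_{(r)}$. Thus $I_0$ is a point $\pt$, and for $r>0$ we have $I_r=\{0,1\}$ with $d(0,1)=r$. The reverse distance $d(1,0)$ is $\infty$ in the directed case and $r$ in the symmetric case.

A \textbf{$k$-path} in $X$ is a tuple $\x=(x_0,\dots,x_k)$ of points. Its \textbf{step vector} is
\[\sigma(\x)=\big(d(x_0,x_1),\dots,d(x_{k-1},x_k)\big),\]
and its \textbf{length} $L(\x)$ is the sum of the steps. It is \textbf{degenerate} if some step is zero. Ordering vectors componentwise, we have, naturally in $X\in\M$,
\begin{equation}\label{eq:rep}
\Hom(P_\m,X)=\{\x:\sigma(\x)\le\m\}.
\end{equation}

Let $Z_X=(q^{d(x,y)})_{x,y\in X}$, where $q^\infty=0$. This matrix has the inverse $\sum_k(1-Z_X)^k$ over the ring of formal series with exponents in $\Lambda_X$. The \textbf{magnitude} $\Mag(X)=\sum_\ell c_\ell(X)q^\ell$ is the sum of the entries of this inverse. Consequently, as in \cite{L19,LS},
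\begin{equation}\label{eq:coeff}
c_\ell(X)=\sum_{k}(-1)^k\,\#\{\text{non-degenerate $k$-paths of length $\ell$ in $X$}\}.
\end{equation}
Since $Z_{X\square Y}=Z_X\otimes Z_Y$, magnitude is multiplicative. On intervals, for $r>0$,
\begin{equation}\label{eq:intervals}
\Mag(\pt)=1,\qquad
\Mag(I_r)=\begin{cases}2-q^r&\text{in the directed case,}\\ 2/(1+q^r)&\text{in the symmetric case.}\end{cases}
\end{equation}

Our chain complexes are complexes of abelian groups, possibly unbounded, and total complexes are formed with direct sums. Two functors to chain complexes are \textbf{equivalent}, written $\simeq$, if they are joined by a zigzag of natural quasi-isomorphisms. Every filtration we use is an increasing sequence of subcomplexes which starts at zero and is exhaustive. A complex is therefore acyclic if its filtration quotients are.

\begin{defn}
A \textbf{coefficient system}, or persistence complex, is a family of chain complexes $D(r)$, for $r\in\Lambda$, with functorial maps $D(r)\to D(s)$ for $r\ge s$. It has \textbf{range $R$}, where $R\in[0,\infty]$, if $D(r)$ is acyclic for all $r>R$. The \textbf{magnitude complex with coefficients in $D$} is
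\[MC(X;D)=\bigoplus_{\x}\x\otimes D(L(\x)),\]
summed over non-degenerate paths of finite length, a $k$-path having degree $k$. Its differential is
\[\partial(\x\otimes z)=\sum_{i=0}^k(-1)^i(x_0,\dots,\widehat{x_i},\dots,x_k)\otimes z+(-1)^k\,\x\otimes\partial z,\]
and a map $f$ sends $\x\otimes z$ to $f(\x)\otimes z$. In these formulas degenerate and empty tuples are read as zero, and $z$ is moved to the appropriate length by the maps of $D$.
\end{defn}

For an abelian group $G$, let $G_\ell$ be the system which is $G$, in degree $0$, at $r=\ell$ and is zero elsewhere. Then $MC^\ell=MC(-;\Z_\ell)$ is the \textbf{magnitude complex} of \cite{HW,LS}. It is spanned by the non-degenerate paths of length $\ell$, and its differential deletes an interior entry whenever the length is unchanged by doing so. Its homology is \textbf{magnitude homology}, and its Euler characteristic is $c_\ell$. Other coefficients were used by Otter \cite{Otter}: taking $\Z$ for all $r\le\ell$ gives blurred magnitude homology.

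We shall twice filter $MC(X;D)$ by the number $k$ of steps. Up to a shift, the $k$th quotient is the functor
\begin{equation}\label{eq:Sk}
S_k(X)=\bigoplus_{\x\in X^{k+1}}D^{(k)}(\sigma(\x)),
\end{equation}
where $D^{(k)}(\m)=D(m_1+\dots+m_k)$ if every $m_i$ is positive and finite, and $D^{(k)}(\m)=0$ otherwise. The maps of $D$ give functorial maps $D^{(k)}(\m)\to D^{(k)}(\m')$ for $\m\ge\m'$ in $\Lambda^k$.

\section{Homology theories and valuations}\label{sec:axioms}

A \textbf{decomposition} $(X;A,B)$ is a space $X$ with subspaces $A$ and $B$ whose union is $X$. A functor $E$ from $\M$ to chain complexes \textbf{satisfies excision} for it if the total complex of the Mayer--Vietoris diagram
\[E(A\cap B)\to E(A)\oplus E(B)\to E(X)\]
is acyclic. The axioms demand this in just two situations.

\begin{defn}
A decomposition is a \textbf{wedge} if $A\cap B$ is a single point $o$ and
\[d(a,b)=d(a,o)+d(o,b),\qquad d(b,a)=d(b,o)+d(o,a)\]
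for all $a\in A$ and $b\in B$. It is \textbf{$R$-separated} if $d(a,b)>R$ and $d(b,a)>R$ for all $a\in X\setminus B$ and $b\in X\setminus A$.
\end{defn}

\begin{defn}
A surjective map $p\colon U\to X$ is an \textbf{$R$-submetry} if, for all $u\in U$ and $x\in X$:
\begin{itemize}
\item when $d(p(u),x)\le R$, some $v\in p^{-1}(x)$ has $d(u,v)=d(p(u),x)$;
\item when $d(x,p(u))\le R$, some $v\in p^{-1}(x)$ has $d(v,u)=d(x,p(u))$.
\end{itemize}
It is a \textbf{submetry} if this holds for every finite $R$.
\end{defn}

Coverings of graphs and quotients by groups of isometries are examples of submetries. For any map $p\colon U\to X$ and $n\ge1$, put
\[U^{[n]}=\{(u_1,\dots,u_n)\in U^n:p(u_1)=\dots=p(u_n)\},\qquad d(u,v)=\max_i d(u_i,v_i).\]
This is the $n$-fold fibre product in $\M$. We set $U^{[0]}=X$. A functor $E$ \textbf{satisfies descent} along $p$ if the total complex of
\begin{equation}\label{eq:cech}
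\cdots\to E(U^{[3]})\to E(U^{[2]})\to E(U)\to E(X)
\end{equation}
is acyclic. Here the last arrow is $E(p)$, and each of the others is the alternating sum of the maps omitting one coordinate.

\begin{defn}
Let $R<\infty$. A \textbf{homology theory of range $R$} is a functor $E$ from $\M$ to chain complexes such that $E(\emptyset)$ is acyclic, $E$ satisfies excision for wedges and $R$-separated decompositions, and $E$ satisfies descent along $R$-submetries.
\end{defn}

A theory of range $R$ also has every larger range. Theories of range $R$ are closed under equivalence, shifts, mapping cones and increasing unions.

To state the numerical axioms, let $\mu$ be an isometry invariant of objects of $\M$ with values in a rational vector space. Given $U\to X$ and $k\ge1$, expand the binomial coefficient as a polynomial $\binom tk=\sum_{n=1}^k\beta_{k,n}t^n$, and define
\[\mu\binom Uk=\sum_{n=1}^k\beta_{k,n}\,\mu(U^{[n]}).\]

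\begin{defn}
Let $R<\infty$. The invariant $\mu$ is a \textbf{valuation of range $R$} if:
\begin{itemize}
\item $\mu(\emptyset)=0$, and $\mu(X)=\mu(A)+\mu(B)-\mu(A\cap B)$ for wedges and $R$-separated decompositions;
\item for each $R$-submetry $U\to X$, only finitely many $\mu\binom Uk$ are non-zero, and
\begin{equation}\label{eq:ie}
\mu(X)=\sum_{k\ge1}(-1)^{k-1}\mu\binom Uk.
\end{equation}
\end{itemize}
\end{defn}

\begin{rmk}
Equation \eqref{eq:ie} extends the usual inclusion-exclusion formula. Suppose $U$ is the disjoint union of subspaces $U_i\subseteq X$, write $U_J=\bigcap_{i\in J}U_i$, and suppose $\mu$ is additive on disjoint unions. The space $U^{[n]}$ has one copy of $U_J$ for each surjection $\{1,\dots,n\}\to J$, and the number of these is the $|J|$th finite difference of $t^n$ at $t=0$. It follows that $\mu\binom Uk=\sum_{|J|=k}\mu(U_J)$.
\end{rmk}

Call a space $X$ \textbf{null} for $E$ if $E(X)$ is acyclic, and null for $\mu$ if $\mu(X)=0$.

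\begin{lem}\label{lem:forest}
Suppose $E$ satisfies excision, or $\mu$ satisfies inclusion-exclusion, for wedges and disjoint unions. If the empty space and all intervals are null, then $|\Gamma|$ is null for every finite network $\Gamma$ which is a forest.
\end{lem}

\begin{proof}
Use induction on the number of vertices. A non-empty forest has a vertex $v$ which is isolated or is a leaf. Accordingly, $|\Gamma|$ is the disjoint union of $|\Gamma-v|$ with a point, or the wedge of $|\Gamma-v|$ with an interval.
\end{proof}

\section{Excision and descent}\label{sec:existence}

We first find the exact extent of excision for magnitude homology. Let $(X;A,B)$ be a decomposition and put $K=A\cap B$. For $u,v\in X\setminus K$, let $W^\ell(u,v)$ be the subcomplex of $MC^\ell(X)$ spanned by paths $(u,y_1,\dots,y_j,v)$ with $j\ge0$ and all $y_i\in K$. Call $(u,v)$ a \textbf{crossing pair} if one of its points lies in $A\setminus K$ and the other in $B\setminus K$. The filtration in the next proof is adapted from \cite[Section 6]{Roff}.

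\begin{thm}\label{thm:excision}
For a decomposition $(X;A,B)$ and $R\in[0,\infty]$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $W^\ell(u,v)$ is acyclic for every crossing pair $(u,v)$ and every $\ell\le R$.
\item $MC^\ell$ satisfies excision for $(X;A,B)$, for every $\ell\le R$.
\item $MC(-;D)$ satisfies excision for $(X;A,B)$, for every $D$ of range $R$.
\end{enumerate}
They hold for wedges, disjoint unions and $R$-separated decompositions.
\end{thm}

\begin{proof}
The functor $MC(-;D)$ satisfies excision exactly when the quotient
\[Q(D)=MC(X;D)\big/\big(MC(A;D)+MC(B;D)\big)\]
is acyclic. The summands of $Q(D)$ are indexed by the paths which meet both $A\setminus K$ and $B\setminus K$. Write $Q^\ell=Q(\Z_\ell)$, a bounded complex of free abelian groups. Filtering $Q(D)$ by length gives the quotients $Q^\ell\otimes D(\ell)$, each of which is acyclic if either factor is. So (b) implies (c), and (b) is a special case of (c).

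Filter $Q^\ell$ by the number of entries of a path which lie outside $K$. In a filtration quotient, deleting such an entry gives zero. Cutting paths at these entries therefore identifies the quotient with a direct sum of tensor products of bounded free complexes. There is a factor $W^{\ell'}(u,v)$, with $0<\ell'\le\ell$, for each pair of successive outside entries, and a factor for each of the two end pieces. In each product at least one pair $(u,v)$ is a crossing pair. Hence (a) implies (b).

If (a) fails, choose a crossing pair $(u,v)$ for which $W^\ell(u,v)$ is not acyclic, with $\ell$ as small as possible. Paths from $u$ to $v$ span a direct summand of $Q^\ell$, whose first filtration quotient is $W^\ell(u,v)$. In every later quotient, each tensor product has a crossing factor of length less than $\ell$, so is acyclic. This summand thus has the homology of $W^\ell(u,v)$, and (b) fails.

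For a wedge at $o$ and a crossing pair $(u,v)$, the complex $W^\ell(u,v)$ is either zero or spanned by $(u,o,v)$ and its boundary $-(u,v)$. In the other two cases it is zero for $\ell\le R$.
\end{proof}

No excision theorem for subspaces, together with a normalization on forests, can characterize magnitude homology.

\begin{prop}\label{prop:nogo}
Suppose $1\in\Lambda$. There is a functor $F$ from $\M$ to chain complexes which satisfies excision whenever $MC^2$ does, is acyclic on all forests, and has Euler characteristic $6$ on the complete graph $K_3$.
\end{prop}

\begin{proof}
The paths whose endpoints satisfy $d(x_0,x_k)\le1$ span a subfunctor of $MC^2$, as do those with $d(x_0,x_k)<1$. Let $F$ be the quotient of the first by the second. Then $F(X)$ is a direct summand of $MC^2(X)$, naturally with respect to inclusions of subspaces, so $F$ inherits every instance of excision. No interval contains a path of length $2$ with $d(x_0,x_k)=1$, so $F$ is acyclic on forests by Lemma \ref{lem:forest}. Finally, $F(K_3)$ is freely generated by the six $2$-paths with distinct entries.
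\end{proof}

Thus excision cannot tell $MC^2$ from $MC^2\oplus F$. We turn to descent, which holds for more maps than the axioms require. Call $U\to X$ an \textbf{$R$-cover} if every path in $X$ of finite length at most $R$ lifts to a path in $U$ with the same step vector. Lifting one step at a time shows that an $R$-submetry is an $R$-cover, and that a submetry is an $\infty$-cover.

\begin{thm}\label{thm:descent}
Let $R\in[0,\infty]$. If $D$ has range $R$, then $MC(-;D)$ satisfies descent along every $R$-cover $U\to X$.
\end{thm}

\begin{proof}
It suffices to prove descent for the functors $S_k$ of \eqref{eq:Sk}. For $S_k$, the complex \eqref{eq:cech} is a direct sum over the $k$-paths $\x$ in $X$ of finite length. The summand of $\x$ has, in position $n\ge0$, the complex
\[\bigoplus_{(\uu^1,\dots,\uu^n)}D^{(k)}\big(\sigma(\x)\vee\sigma(\uu^1)\vee\dots\vee\sigma(\uu^n)\big),\]
where each $\uu^i$ runs over all lifts of $\x$ and $\vee$ denotes the componentwise maximum. If $L(\x)>R$, all these complexes are acyclic. Otherwise, choose a lift $\uu$ with $\sigma(\uu)=\sigma(\x)$. Placing $\uu$ at the front of a tuple of lifts does not change the argument of $D^{(k)}$, and this operation is a contracting homotopy in the direction of $n$.
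\end{proof}

\begin{thm}\label{thm:incl}
If $U\to X$ is an $R$-cover and $\ell\le R$, then $c_\ell\binom Uk=0$ for all large $k$, and $c_\ell$ satisfies \eqref{eq:ie}. In particular, for a submetry we have, coefficient by coefficient,
\[\Mag(X)=\sum_{k\ge1}(-1)^{k-1}\Mag\binom Uk.\]
\end{thm}

\begin{proof}
Let $\Lambda'=\Lambda_{U\sqcup X}$. For $\m\in(\Lambda'\cup\{\infty\})^j$, put $\phi(\m)=(-1)^j$ if the entries of $\m$ are positive with sum $\ell$, and $\phi(\m)=0$ otherwise. For large $j$ this function is zero. For each $j$, the vectors with sum at most $\ell$ form a finite downward closed set. M\"obius inversion on these sets gives integers $b_\m$, finitely many non-zero and all indexed by vectors of sum at most $\ell$, such that $\phi(\m')=\sum_{\m\ge\m'}b_\m$ for every $\m'$. By \eqref{eq:rep} and \eqref{eq:coeff},
\[c_\ell(Y)=\sum_\m b_\m\,\#\Hom(P_\m,Y)\]
for every space $Y$ with $\Lambda_Y\subseteq\Lambda'$. This includes all the $U^{[n]}$.

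It is therefore enough to treat $h=\#\Hom(P_\m,-)$, where $\m$ has sum at most $\ell$. Each map $f\colon P_\m\to X$ has some number $\lambda_f\ge1$ of lifts to $U$, and $h(U^{[n]})=\sum_f\lambda_f^n$. Hence $h\binom Uk=\sum_f\binom{\lambda_f}k$. This vanishes for large $k$, and its alternating sum over $k\ge1$ is $\sum_f1=h(X)$.
\end{proof}

Taking Euler characteristics in Theorem \ref{thm:excision} gives the remaining numerical axiom, so we have proved the following.

\begin{cor}\label{cor:exist}
Let $R<\infty$. If $D$ has range $R$, then $MC(-;D)$ is a homology theory of range $R$. If $\ell\le R$, then $c_\ell$ is a valuation of range $R$. \qed
\end{cor}

\begin{example}
The proof of Theorem \ref{thm:incl} shows that $c_\ell(U^{[n]})$ is a linear combination of exponentials $\lambda^n$, and that \eqref{eq:ie} evaluates it at $n=0$. Let $U$ be the hexagon, covering the triangle $X$ twice. Then $U^{[n]}$ is the group of tuples in $(\Z/6)^n$ whose entries agree modulo $3$. All rows of $Z_{U^{[n]}}$ have the same sum, which gives
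\[\Mag(U^{[n]})=\frac{3\cdot2^n}{1+2q+(2^n-1)(2q^2+q^3)}.\]
At $n=0$ this is $3/(1+2q)$, the magnitude of the triangle.
\end{example}

\section{Magnitude is the universal valuation}\label{sec:numerical}

The uniqueness results for finite spaces rest on the next proposition, which is proved in Section \ref{sec:girth}.

\begin{prop}\label{prop:vanish}
If every interval is null for a homology theory, or for a valuation, on $\M$, then every object of $\M$ is null.
\end{prop}

\begin{thm}\label{thm:hadwiger}
Let $V$ be a rational vector space and $R<\infty$. The assignment
\[a\longmapsto\mu_a=\sum_{\ell}a(\ell)\,c_\ell\]
is a bijection from functions $a\colon\Lambda\to V$ vanishing above $R$ to $V$-valued valuations of range $R$ on $\M$.
\end{thm}

\begin{proof}
In any one instance of the axioms, all distances lie in a finitely generated monoid, so only finitely many $\ell\le R$ contribute. Thus $\mu_a$ is a valuation of range $R$ by Corollary \ref{cor:exist}.

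Let $\mu$ be any valuation of range $R$. By \eqref{eq:intervals}, it agrees with $\mu_a$ on intervals if and only if $a(0)=\mu(\pt)$ and, for every $r>0$,
\[\mu(I_r)=\begin{cases}2a(0)-a(r)&\text{in the directed case,}\\ 2\sum_{j\ge0}(-1)^ja(jr)&\text{in the symmetric case.}\end{cases}\]
For $r>R$ this equation holds automatically, since the two points of $I_r$ form an $R$-separated decomposition. For $0<r\le R$ the equations have a unique solution. In the directed case this is immediate. In the symmetric case it follows by induction on $\lfloor R/r\rfloor$, because $\lfloor R/(jr)\rfloor<\lfloor R/r\rfloor$ for $j\ge2$. For this solution $a$, Proposition \ref{prop:vanish} gives $\mu-\mu_a=0$.
\end{proof}

So two spaces have the same magnitude if and only if no valuation distinguishes them. For instance, Roff's theorem that sycamore twists preserve magnitude \cite{Roff} extends to every valuation. Call an invariant $\mu$ with values in a ring \textbf{multiplicative} if $\mu(\pt)=1$ and $\mu(X\,\square\,Y)=\mu(X)\mu(Y)$.

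\begin{cor}\label{cor:mult}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Magnitude is the only series $\sum_\ell\mu_\ell q^\ell$ of rational-valued valuations which takes the values \eqref{eq:intervals} on intervals.
\item A valuation $\mu_a$ with values in a commutative $\Q$-algebra is multiplicative if and only if $a(0)=1$ and $a(r+s)=a(r)a(s)$ for all $r,s\in\Lambda$.
\item Let $\Lambda=\N$, and let $\mu$ be a multiplicative invariant with values in $\Q[[z]]$ whose coefficients are valuations. Then $\mu=\Mag|_{q=f(z)}$ for a unique $f\in z\Q[[z]]$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), apply Proposition \ref{prop:vanish} to each $\mu_\ell-c_\ell$.

For (ii), suppose $a$ vanishes above $R$. Let $N$ be the monoid algebra $\Q[q^\Lambda]$ modulo the ideal spanned by the $q^r$ with $r>R$. Then $\mu_a(X)$ is the image of $\Mag(X)\in N$ under the linear map $q^r\mapsto a(r)$. The uniqueness of the solution in the last proof shows that a linear functional on $N$ vanishing on the magnitudes of intervals is zero, so these magnitudes span $N$. Since magnitude is multiplicative, $\mu_a$ is multiplicative exactly when $q^r\mapsto a(r)$ is a ring homomorphism.

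For (iii), apply (ii) modulo $z^n$. There $a(r)=a(1)^r$, and $a(1)$ is nilpotent because $a$ has bounded support. By uniqueness of $a$, the elements $a(1)$ are compatible as $n$ varies. They define $f$.
\end{proof}

This completes the proof of Theorem B.

\section{Magnitude homology is determined by the axioms}\label{sec:homological}

Applying Proposition \ref{prop:vanish} to a mapping cone gives a comparison theorem.

\begin{thm}\label{thm:compare}
A natural transformation between homology theories on $\M$ which is a quasi-isomorphism on intervals is a quasi-isomorphism on every space. \qed
\end{thm}

To use it, we have to construct transformations. We do so by an assembly map, in the manner of Weiss and Williams \cite{WW}, with lines in the role of simplices. For a functor $F$ from the full subcategory of lines in $\M$ to chain complexes, let $\B F(X)$ be the total complex of the bar construction whose $n$th term is
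\[\bigoplus_{P^0\to\cdots\to P^n\to X}F(P^0),\]
the $P^i$ being lines. The operation $\B$ is exact, and it preserves quasi-isomorphisms, direct sums and increasing unions.

If $E$ is defined on all of $\M$, there is an augmentation $\B E\to E$. It is a quasi-isomorphism on any line $X$, because the category of lines over $X$ then has a terminal object. Say that $E$ is \textbf{induced from lines} if the augmentation is a quasi-isomorphism on every space. This property passes to equivalent functors, shifts, direct sums, extensions and increasing unions.

\begin{lem}\label{lem:induced}
For every coefficient system $D$, the functor $MC(-;D)$ on $\M$ is induced from lines.
\end{lem}

\begin{proof}
First let $E=C\otimes\Z\Hom(P,-)$, where $P$ is a line and $C$ a chain complex. Then $\B E(X)$ splits over the maps $f\colon P\to X$. The summand of $f$ is $C$ tensored with the chains on the category of factorizations of $f$ through lines, and that category has an initial object. So $E$ is induced from lines.

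It now suffices to resolve each functor $S_k$ of \eqref{eq:Sk} by direct sums of functors of this kind. Consider the bar complex with $n$th term
\[\bigoplus_{\m^0\ge\cdots\ge\m^n\text{ in }\Lambda^k}D^{(k)}(\m^0)\otimes\Z\Hom(P_{\m^n},X).\]
By \eqref{eq:rep} it splits over the $k$-paths $\x$ of finite length. The summand of $\x$ is the bar complex of $D^{(k)}$ on the poset $\{\m:\m\ge\sigma(\x)\}$, in which every element maps to $\sigma(\x)$. It therefore resolves $D^{(k)}(\sigma(\x))$. The resulting augmentation to $S_k(X)$ is natural in $X$.
\end{proof}

Now take the directed case. Let $F$ be a functor to chain complexes defined at least on lines. Write $\widetilde F(P)$ for the kernel of the split surjection $F(P)\to F(\pt)$, and write $\iota_0,\iota_1\colon F(\pt)\to F(I_r)$ for the maps given by the endpoints.

\begin{defn}\label{def:DF}
The \textbf{coefficients} of $F$ are the system $D_F$ given by
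\[D_F(r)_n=F(\pt)_n\oplus\widetilde F(I_r)_{n+1},\qquad\partial(a,c)=\big(\partial a,\ \iota_1a-\iota_0a-\partial c\big).\]
Its structure maps come from the endpoint-preserving maps $I_r\to I_s$ for $r\ge s$.
\end{defn}

Thus $D_F(r)$ is the homotopy fibre of $\iota_1-\iota_0\colon F(\pt)\to\widetilde F(I_r)$, and $D_F(0)=F(\pt)$. The complex $D_F(r)$ is acyclic exactly when $(\iota_0,\iota_1)\colon F(\pt)\oplus F(\pt)\to F(I_r)$ is a quasi-isomorphism. In particular, the coefficients of a theory of range $R$ have range $R$.

\begin{lem}\label{lem:lines}
Let $F$ be a functor on directed lines which satisfies excision whenever a line is cut at a point into two lines. Then $F\simeq MC(-;D_F)$ on directed lines, by a zigzag natural in $F$.
\end{lem}

\begin{proof}
We begin on the full subcategory of intervals. Its only non-constant maps are the endpoint-preserving maps $I_r\to I_s$ with $r\ge s>0$. Define $\theta\colon MC(I_r;D_F)\to F(I_r)$ to be the identity if $r=0$, and otherwise by
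\[(0)\otimes a\mapsto\iota_0a,\qquad(1)\otimes a\mapsto\iota_1a,\qquad(0,1)\otimes(a,c)\mapsto c.\]
This is a chain map, since the boundary of $(0,1)\otimes(a,c)$ is sent to
\[\iota_1a-\iota_0a-(\iota_1a-\iota_0a-\partial c)=\partial c.\]
It clearly commutes with the non-constant maps. It commutes with constant maps because they annihilate both $(0,1)$ and $\widetilde F(I_r)$. For $r>0$, the subcomplex spanned by the elements $(0)\otimes a$ and $(0,1)\otimes(0,c)$ maps isomorphically to $F(I_r)$, and the quotient by this subcomplex is the cone of the identity of $F(\pt)$. Hence $\theta$ is a natural quasi-isomorphism on intervals.

For any functor $H$ on intervals, define a functor on lines by
\[\Phi H(P)=\lim_{P\to I}H(I),\]
the ordinary limit over all maps from $P$ to intervals. Let $P=P_\m$ with every $m_i>0$, and let $\pi_i\colon P\to I_{m_i}$ collapse all edges except the $i$th. A map from $P$ to a directed interval preserves the order of points. So it is either constant, or factors uniquely as some $\pi_i$ followed by a non-constant map of intervals. An element of the limit therefore consists of an element of $H(\pt)$ and a lift of it to each $H(I_{m_i})$. Splitting by $\iota_0$, we obtain
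\begin{equation}\label{eq:Phi}
\Phi H(P)\cong H(\pt)\oplus\bigoplus_i\widetilde H(I_{m_i}),
\end{equation}
naturally in $H$. Thus $\Phi$ preserves quasi-isomorphisms.

By repeated excision, the inclusions of the first point and of the edges of $P$ give a quasi-isomorphism
\[F(\pt)\oplus\bigoplus_i\widetilde F(I_{m_i})\to F(P).\]
Its composite with the canonical map $F(P)\to\Phi F(P)$ is the identity under \eqref{eq:Phi}, because $\pi_i$ is constant on every edge other than the $i$th. So $F\to\Phi F$ is a natural quasi-isomorphism. By Theorem \ref{thm:excision}, the same applies to $MC(-;D_F)$. The required zigzag is
\[F\longrightarrow\Phi F\xleftarrow{\ \Phi\theta\ }\Phi MC(-;D_F)\longleftarrow MC(-;D_F).\qedhere\]
\end{proof}

\begin{thm}\label{thm:classify}
Every homology theory $E$ on $\QMet$ is equivalent to $MC(-;D_E)$. After quasi-isomorphisms are inverted, $E\mapsto D_E$ and $D\mapsto MC(-;D)$ are inverse equivalences between the category of homology theories on $\QMet$ and the category of coefficient systems of finite range.
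\end{thm}

\begin{proof}
Lemmas \ref{lem:lines} and \ref{lem:induced} give
\[\B E\simeq\B MC(-;D_E)\simeq MC(-;D_E).\]
So $\B E$ is a homology theory, by Corollary \ref{cor:exist}. The augmentation $\B E\to E$ is a quasi-isomorphism on intervals, and hence everywhere by Theorem \ref{thm:compare}. The whole zigzag is natural in $E$.

Both constructions preserve quasi-isomorphisms, so it remains to recover $D$ from $E=MC(-;D)$. Here $E(\pt)=D(0)$. For $r>0$, an element of $D_E(r)$ has the form
\[\big(a,\ \iota_1b-\iota_0b+(0,1)\otimes z\big)\qquad\text{with }a,b\in D(0)\text{ and }z\in D(r).\]
Send $z\in D(r)$ to $(z_0,(0,1)\otimes z)$, where $z_0$ is the image of $z$ in $D(0)$. Together with the identity at $r=0$, this defines a map of coefficient systems $D\to D_E$, natural in $D$. For $r>0$, projection to $z$ is a chain retraction, and its kernel is a shifted cone of the identity of $D(0)$. So $D\to D_E$ is a quasi-isomorphism.
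\end{proof}

\begin{cor}\label{cor:ES}
Let $E$ be a homology theory on $\QMet$, let $G$ be an abelian group, and let $\ell\in\Lambda$. Assume the following \textbf{dimension axiom}.
\begin{itemize}
\item If $\ell>0$: the group $H_nE(I_r)$ is isomorphic to $G$ for $(n,r)=(1,\ell)$, and is zero for all other $(n,r)\in\Z\times\Lambda$.
\item If $\ell=0$: the homology of $E(\pt)$ is $G$, in degree $0$, and $(\iota_0,\iota_1)$ is a quasi-isomorphism for every $r>0$.
\end{itemize}
Then $E\simeq MC^\ell\otimes G$.
\end{cor}

\begin{proof}
In both cases $H_0D_E\cong G_\ell$, and the other homology of $D_E$ vanishes. Truncation gives quasi-isomorphisms $D_E\leftarrow\tau_{\ge0}D_E\to H_0D_E$. Therefore $E\simeq MC(-;G_\ell)=MC^\ell\otimes G$.
\end{proof}

The classification also determines the operations on magnitude homology. For $\Lambda=\N$, the length filtration gives the magnitude-path spectral sequence. Its first page is magnitude homology, and its first differential $d^1$ leads to path homology \cite{A23,HR}. Up to scalars, there is no other operation.

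\begin{cor}
Let $\Lambda=\N$. In the localized category of homology theories on $\QMet$, the group of morphisms $MC^\ell\to MC^{\ell'}[j]$ is infinite cyclic if $(\ell',j)$ is $(\ell,0)$ or $(\ell-1,1)$, and is zero otherwise. The two generators induce the identity and $d^1$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:classify}, the group is $\mathrm{Ext}^j(\Z_\ell,\Z_{\ell'})$. Let $\Z_{\le\ell}$ be the system which is $\Z$ for $r\le\ell$, with identity maps, and is zero elsewhere. It represents evaluation at $\ell$, so it is projective. The groups can now be read off from the resolution $0\to\Z_{\le\ell-1}\to\Z_{\le\ell}\to\Z_\ell\to0$. The generator of $\mathrm{Ext}^1$ is the extension $\Z_{\le\ell}/\Z_{\le\ell-2}$, whose connecting map on magnitude homology is $d^1$ by definition.
\end{proof}

A symmetric line can be folded onto an interval, so Lemma \ref{lem:lines} does not carry over to the symmetric case. Even so, every symmetric theory is built from magnitude complexes.

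\begin{thm}\label{thm:symmetric}
Every homology theory on $\Met$ is equivalent to a functor with a filtration whose quotients are equivalent to magnitude complexes with coefficients. Two homology theories on $\Met$ are equivalent if their restrictions to lines are equivalent. In particular, a homology theory which is equivalent to $MC^\ell$ on the full subcategory of subsets of $\R$ is equivalent to $MC^\ell$.
\end{thm}

\begin{proof}
Let $E$ have range $R$. For a directed line $P$, let $P^s$ be the symmetric line with the same edges. This is functorial in $P$, and $\Hom(P,X)=\Hom(P^s,X)$ for symmetric $X$. The functor $F(P)=E(P^s)$ satisfies the hypothesis of Lemma \ref{lem:lines}, and $D_F$ has range $R$.

Form $\B F$ using directed lines, and let $E'$ be its restriction to $\Met$. By Lemmas \ref{lem:lines} and \ref{lem:induced} we have $E'\simeq MC(-;D_F)$, so $E'$ is a theory of range $R$. The maps $E(P^s)\to E(X)$ define a natural transformation $E'\to E$. On a symmetric interval $X=P^s$ it is split surjective, because the summand indexed by the canonical map $P\to P^s$ maps by the identity.

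Put $E_0=E$, and let $E_{n+1}$ be the cone of $E_n'\to E_n$. Each inclusion $E_n\subseteq E_{n+1}$ is zero on the homology of intervals. The union $E_\infty$ is therefore a theory of range $R$ for which all intervals are null, and by Proposition \ref{prop:vanish} it is acyclic everywhere. So $E\simeq(E_\infty/E)[-1]$, and the latter is filtered with quotients $E_n'$.

By Lemma \ref{lem:induced} in the symmetric case, each $E_n'$ is induced from symmetric lines. The same then holds for $E$, so $E$ is determined by its restriction to them.
\end{proof}

This completes the proof of Theorem A.

\begin{rmk}\label{rmk:graphs}
On the category of graphs, $(a,b)\mapsto(a,b,a)$ defines a natural chain map $MC^1[1]\to MC^2$. It is an isomorphism on a vertex and on an edge, and hence a quasi-isomorphism on every tree. On $K_3$, however, the two homology groups have ranks $6$ and $12$. So Theorem \ref{thm:compare} has no analogue within the category of graphs, for any axioms that both of these functors satisfy. Among metric spaces, the interval $I_2$ distinguishes them.
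\end{rmk}

If infinite spaces are admitted, the parameter $R$ can be removed from the axioms. Call a functor $E$ on all spaces, or on all symmetric spaces, a \textbf{continuous theory} if:
\begin{itemize}
\item $H_*E(X)$ is the colimit of $H_*E(Y)$ over the finite subspaces $Y\subseteq X$;
\item $H_nE=0$ for all $n$ below some fixed bound;
\item $E(\emptyset)$ is acyclic, and $E$ satisfies excision for wedges and disjoint unions of finite spaces;
\item $E$ satisfies descent along submetries.
\end{itemize}

\begin{thm}
Theorem \ref{thm:compare} holds for continuous theories. In the directed case, the continuous theories are, up to equivalence, exactly the functors $MC(-;D)$ for which the homology of $D$ is uniformly bounded below.
\end{thm}

\begin{proof}
Suppose intervals are null for a continuous theory $E$. A finite set of vertices in a forest lies in a finite subforest which is isometrically embedded. So all forests are null, by Lemma \ref{lem:forest} and the first condition.

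If $E$ is not acyclic, take the least $n$ for which some $H_nE(X)$ is non-zero. Form the network on $X$ with an edge of length $d(x,y)$ for each pair of distinct points at finite distance, the pairs being ordered in the directed case. Let $U$ be the space of its universal cover, taken componentwise. Then $U\to X$ is a submetry, since edges lift. (This is a discrete form of the covering trees of Berestovskii and Plaut \cite{BP}.) Descent and the minimality of $n$ make $H_nE(U)\to H_nE(X)$ surjective. But $U$ is the space of a forest, a contradiction. Applying this argument to mapping cones proves the first statement.

The proofs of Theorem \ref{thm:descent} and Lemma \ref{lem:induced} do not use finiteness. Together with Theorem \ref{thm:excision} and the filtration \eqref{eq:Sk}, the former shows that each $MC(-;D)$ in the statement is a continuous theory. The first paragraph of the proof of Theorem \ref{thm:classify} then gives $E\simeq MC(-;D_E)$ for every continuous theory $E$ in the directed case.
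\end{proof}

\section{Proof of Proposition \ref{prop:vanish}}\label{sec:girth}

Spaces and networks are again finite. Fix a homology theory $E$, or a valuation $\mu$, of range $R$ for which every interval is null. We treat the two at once. Call a map $f\colon X'\to X$ a \textbf{weak equivalence} if $E(f)$ is a quasi-isomorphism, or respectively if $\mu(X')=\mu(X)$. A map between null spaces is a weak equivalence, and a weak equivalence with null source has null target. Call a bijective $R$-submetry an \textbf{$R$-isometry}. We need three consequences of the axioms.
\begin{enumerate}[label=(N\arabic*)]
\item If $U\to X$ is a submetry and $U^{[n]}$ is null for every $n\ge1$, then $X$ is null.
\item Every $R$-isometry is a weak equivalence.
\item Let $f\colon X'\to X$ be the identity on points, and let $A$ and $B$ be subsets giving an $R$-separated decomposition of both spaces. If $f$ restricts to a weak equivalence on $A$, $B$ and $A\cap B$, then $f$ is a weak equivalence.
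\end{enumerate}
Statement (N1) is immediate from \eqref{eq:cech} or \eqref{eq:ie}, and (N3) follows from the five lemma or from inclusion-exclusion. For (N2), note that if $U\to X$ is bijective then $U^{[n]}\cong U$ for all $n\ge1$. The arrows of \eqref{eq:cech} other than the last are then alternately zero and the identity, so descent says that $E(U)\to E(X)$ is a quasi-isomorphism. Similarly $\mu\binom Uk=\binom1k\mu(U)$, so \eqref{eq:ie} says that $\mu(X)=\mu(U)$.

The \textbf{girth} of a network is the least total length of a cycle in its underlying multigraph, or $\infty$ if there is none. Orientations are ignored here, and two edges with the same endpoints form a cycle. A walk is \textbf{reduced} if it never traverses an edge and immediately returns along it. Shortest admissible walks are reduced. Recall that each homotopy class of walks with fixed endpoints contains exactly one reduced walk. In particular, if two distinct reduced walks have the same endpoints, the edges they use contain a cycle.

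\begin{lem}\label{lem:large}
If $\Gamma$ has girth greater than $7R$, then $|\Gamma|$ is null.
\end{lem}

\begin{proof}
We use induction on the number of edges, the edgeless case being covered by Lemma \ref{lem:forest}. Let $e$ be a longest edge, and put $X=|\Gamma|$ and $X'=|\Gamma-e|$. By induction $X'$ is null, so it suffices to show that $X'\to X$ is a weak equivalence. If $e$ is longer than $R$, this map is an $R$-isometry. We may therefore assume that every edge has length at most $R$.

Let $v$ be an endpoint of $e$. Let $T_t$ be the set of vertices joined to $v$ by a walk of length at most $t$, admissible or not, and let $\Gamma_t$ be the subnetwork induced on $T_t$. It has a spanning tree made of shortest walks from $v$. Any further edge of $\Gamma_t$ would close a cycle of length at most $2t+R$. Hence $\Gamma_{3R}$ is a tree, and $\Gamma_{2R}$ is a subtree containing $e$.

Put $A=T_{2R}$, and let $B$ be the complement of $T_R$. These subsets give an $R$-separated decomposition of both $X$ and $X'$. A walk of length at most $R$ starting in $B$ cannot reach $v$, so it cannot use $e$. Thus $X'\to X$ restricts to an $R$-isometry on $B$ and on $A\cap B$.

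A reduced walk of length at most $R$ between points of $A$ lies in the tree $\Gamma_{3R}$, and therefore in the subtree $\Gamma_{2R}$. It follows that the identity on points gives $R$-isometries
\[|\Gamma_{2R}|\to(A,d_X)\qquad\text{and}\qquad|\Gamma_{2R}-e|\to(A,d_{X'}).\]
By Lemma \ref{lem:forest} and (N2), $A$ is null with either distance. So $X'\to X$ restricts to a weak equivalence on $A$ as well, and (N3) completes the proof.
\end{proof}

Every space $X$ comes from a canonical network $\Gamma(X)$. Call distinct points $x$ and $y$ \textbf{adjacent} if $d(x,y)$ is finite and no third point $z$ satisfies $d(x,z)+d(z,y)=d(x,y)$. The network $\Gamma(X)$ has one edge, of length $d(x,y)$, for each adjacent pair. Pairs are ordered in the directed case and unordered in the symmetric case. Induction on distances shows that $|\Gamma(X)|=X$. Write $g(X)$ for the girth of $\Gamma(X)$.

\begin{lem}\label{lem:raise}
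If $g(X)<\infty$, there is a submetry $U\to X$ with $\Lambda_U\subseteq\Lambda_X$ such that
\[g(U^{[n]})>g(X)\qquad\text{for every }n\ge1.\]
\end{lem}

\begin{proof}
Write $\Gamma=\Gamma(X)$ and $g=g(X)$. We use the familiar covering $\widetilde\Gamma\to\Gamma$ which counts traversals of edges modulo $2$. Its vertices are pairs $(x,\alpha)$, where $\alpha$ lies in the $\Z/2$-vector space spanned by the edges of $\Gamma$. An edge $e$ from $x$ to $y$ lifts to edges of the same length from $(x,\alpha)$ to $(y,\alpha+e)$. Put $U=|\widetilde\Gamma|$. Lifting shortest admissible walks shows that $U\to X$ is a submetry, and clearly $\Lambda_U\subseteq\Lambda_X$.

A non-empty reduced closed walk in $\widetilde\Gamma$ projects to a non-empty reduced closed walk in $\Gamma$ which uses each edge an even number of times. The edges used contain a cycle, so the walk has length at least $2g$. Consequently,
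\begin{equation}\label{eq:short}
\text{every closed walk in $\widetilde\Gamma$ of length at most $g$ is null-homotopic.}
\end{equation}

Fix $n$. Let $\varepsilon$ be an edge of $\Gamma(U^{[n]})$ from $u=(u_1,\dots,u_n)$ to $v=(v_1,\dots,v_n)$; in the symmetric case, fix an order of its endpoints. For each $i$, choose a shortest admissible walk $\widetilde\gamma_i(\varepsilon)$ from $u_i$ to $v_i$, and let $\gamma_i(\varepsilon)$ be its image in $\Gamma$. The walks $\gamma_1(\varepsilon),\dots,\gamma_n(\varepsilon)$ are reduced and have the same endpoints, and the longest of them has the length of $\varepsilon$. Call $\varepsilon$ \textbf{straight} if these walks all coincide, and \textbf{skew} otherwise.

If $\varepsilon$ is straight, the common walk is a single edge $e$. Otherwise, taking the first step in every coordinate would give a third point of $U^{[n]}$ between $u$ and $v$. By uniqueness of lifts, a straight edge is determined, together with its orientation, by $e$ and either one of its endpoints. If $\varepsilon$ is skew, two of the walks differ, and the edges they use contain a cycle of $\Gamma$. So a skew edge has length at least $g/2$.

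Suppose that $\Gamma(U^{[n]})$ has a cycle $\varepsilon_1,\dots,\varepsilon_t$ of length at most $g$. For each $i$, the walks $\widetilde\gamma_i(\varepsilon_j)$, reversed where necessary, form a closed walk in $\widetilde\Gamma$ of length at most $g$. By \eqref{eq:short} it is null-homotopic, and so is its image
\[\omega_i=\gamma_i(\varepsilon_1)^{\pm1}\cdots\gamma_i(\varepsilon_t)^{\pm1}.\]
There are three cases.

\emph{No edge of the cycle is skew.} Then $\omega_1$ is a non-empty null-homotopic walk, so it is not reduced. Two consecutive edges $\varepsilon_j$ and $\varepsilon_{j+1}$ therefore lie over the same edge of $\Gamma$. They share an endpoint, so they are equal, which is impossible in a cycle.

\emph{Exactly one edge is skew}, say $\varepsilon_1$. The part of $\omega_i$ coming from the other edges does not depend on $i$. Since each $\omega_i$ is null-homotopic, the walks $\gamma_i(\varepsilon_1)$ are all homotopic. Being reduced, they are equal, contradicting the assumption that $\varepsilon_1$ is skew.

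\emph{At least two edges are skew.} Each has length at least $g/2$, so the cycle has exactly two edges. In the symmetric case, $\Gamma(U^{[n]})$ has no such cycle. In the directed case the two edges must be $u\to v$ and $v\to u$. Choose $i$ with $u_i\ne v_i$. Then $\widetilde\gamma_i(\varepsilon_1)\widetilde\gamma_i(\varepsilon_2)$ is a non-empty closed walk of length at most $g$ which follows the orientations. Such a walk is reduced, contradicting \eqref{eq:short}.

Hence every cycle of $\Gamma(U^{[n]})$ is longer than $g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vanish}]
Suppose $X$ is not null, and consider all non-null spaces $Y\in\M$ with $\Lambda_Y\subseteq\Lambda_X$. By Lemma \ref{lem:large}, their girths lie in the finite set $\Lambda_X\cap[0,7R]$. Choose such a $Y$ of greatest girth, and let $U\to Y$ be the submetry of Lemma \ref{lem:raise}. For every $n\ge1$, the finite distances of $U^{[n]}$ lie in $\Lambda_X$ and $g(U^{[n]})>g(Y)$, so $U^{[n]}$ is null. By (N1), $Y$ is null, a contradiction.
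\end{proof}

\end{document}
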